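\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ob}{\overline{\Omega}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Generalised supersolutions for the logarithmic Keller--Segel system by means of a time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Zhigun's theorem that the fully parabolic Keller--Segel system with logarithmic sensitivity has a global generalised supersolution with mass control, in every dimension and for every sensitivity coefficient. The signal production is delayed instead of being truncated. The approximate problems then reduce to scalar linear equations and are globally solvable by construction. The limit passage needs no strong compactness of gradients, and it yields the mass control as an equality. The classical solvability in the smooth case is recovered without any use of normal traces.
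\\\\
{\bf Keywords}: chemotaxis; generalised supersolution; logarithmic sensitivity; time delay.\\
MSC 2020: 35D99, 35K55, 35B45, 92C17.
\end{abstract}

\section{Introduction}
Cells which move up the gradient of a signal of their own making may aggregate faster than diffusion can spread them out. In the Keller--Segel models of this process \cite{KS}, the total mass is often the only available upper bound for the cell density, and a global existence theory has to allow for concentration. We are concerned with the model in which the cells perceive the logarithm of the signal:
\begin{subequations}\label{KS}
\begin{align}
&\partial_tu=\nabla\cdot\Big(\nabla u-\chi\frac uv\nabla v\Big)&&\text{in }\R^+\times\Omega,\label{Equ}\\
&\partial_tv=\Delta v-v+u&&\text{in }\R^+\times\Omega,\label{Eqv}\\
&\partial_\nu u=\partial_\nu v=0&&\text{on }\R^+\times\partial\Omega,\label{bc}\\
&u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0&&\text{in }\Omega.
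\end{align}
\end{subequations}
Here $\chi>0$, the domain $\Omega\subset\R^n$, $n\ge1$, is smooth and bounded, and $\nu$ is its outer unit normal.

Global classical and weak solutions were obtained under upper bounds on $\chi$ in \cite{W11}, and very weak radial solutions in \cite{SW}. For a parabolic-elliptic variant, blow-up occurs if $n\ge3$ and $\chi$ is large \cite{NS}. Building on the idea of combining a supersolution property with a mass inequality \cite{W15}, Lankeit and Winkler \cite{LW} replaced \eqref{Equ} by an inequality for a product of positive powers of $u$ and $v$. This covers all $\chi$ for $n=2$, $\chi<\sqrt8$ for $n=3$, and $\chi<\frac n{n-2}$ for $n\ge4$. Zhigun \cite{Z} removed the restriction on $\chi$ by admitting a nonnegative measure as an additional source in \eqref{Eqv} and by working with $u^{-a}v^{-b}$, where
\begin{equation}\label{ab}
a>0,\qquad b>\frac{1+a}2\Big(\sqrt{1+\chi^2a}-1\Big).
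\end{equation}
We know of no other proof of her theorem. The sequel \cite{Z2} treats sensitivities which are continuous up to $v=0$, and so excludes \eqref{KS}. Fuest \cite{Fu} shortened the construction of \cite{LW}, but his convergence theorem requires the signal sources to converge weakly in $L^1$, which is not available for general $\chi$.

The purpose of this paper is to give a simpler proof of the theorem of \cite{Z}. In \cite{LW,Z} the source $u$ in \eqref{Eqv} is replaced by $u/(1+u/k)$. Our starting point is that the a priori estimates use only the sign and the mass of the source. We may therefore take
\[
u\big(t-\tfrac1k,x\big)
\]
instead. The resulting proof differs from the one in \cite{Z} in four respects.
\begin{enumerate}
\item The approximations are found by solving scalar linear equations one after another. Neither Amann's theory of quasilinear systems \cite{Am} nor an argument excluding blow-up is needed.
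\item The initial data are smoothed by the heat semigroup, and Jensen's inequality gives all that is required of $u_0^{-a}v_0^{-b}$.
\item Strong convergence is needed only for $v$ and $u^{-a}v^{-b}$, and only in $L^1$. The strong compactness of $\nabla v$ from \cite{BP} and the space-time interpolation estimates drop out.
\item The weak boundary conditions are deduced from the variational relations for the limit, so no divergences or traces have to be followed along the approximation.
\end{enumerate}
The solution concept, the identity for $u^{-a}v^{-b}$ with the resulting estimate, and the treatment of the limit by lower semicontinuity and a defect measure are due to \cite{Z}, following \cite{LW}. We prove all that we use of them. Approximation by delay is a classical device which goes back to Tonelli. It appears, e.g., in the retarded mollification of \cite{CKN}, and as a means of decoupling in numerical analysis \cite{AMU}.

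{\it Section \ref{SecSol}} contains the definition and the two theorems. The delayed problems are solved and estimated in {\it Section \ref{SecReg}}, and existence is proved in {\it Section \ref{SecEx}}. Smooth supersolutions are the subject of {\it Section \ref{SecCl}}. {\it Appendix \ref{App}} supplies an elementary lemma on divergence-measure fields.

\section{Generalised supersolutions to \texorpdfstring{\eqref{KS}}{(1.1)}}\label{SecSol}
As in \cite{Z}, the initial data are such that, for some $a,b>0$,
\begin{equation}\label{data}
0<u_0,v_0\in L^1(\Omega),\qquad F_0:=u_0^{-a}v_0^{-b}\in L^1(\Omega).
\end{equation}
We write $m:=\int_\Omega u_0$ and $\Omega_T:=(0,T)\times\Omega$, and $\iint$ stands for the integral over $\R^+\times\Omega$. To a pair $(u,v)$ of positive functions we attach
\begin{equation}\label{not}
F:=u^{-a}v^{-b},\qquad w:=\sqrt F,\qquad U:=\nabla w,\qquad V:=\frac wv\nabla v,\qquad J:=w(2U+\chi aV).
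\end{equation}
Thus $J=\nabla(u^{-a}v^{-b})+\chi au^{-a}v^{-b-1}\nabla v$. We also set
\begin{equation}\label{Q}
Q(U,V):=\frac{4(a+1)}a|U|^2+2\Big(\frac{2b}a+\chi(a+1)\Big)U\cdot V+\Big(\frac{b^2}a+b+\chi b\Big)|V|^2.
\end{equation}
Let $\mathcal T$ be the set of products $\zeta(t,x)=\psi(t)\varphi(x)$ with $0\le\psi\in C^1_0(\R_0^+)$ and $0\le\varphi\in C^1(\Ob)$. Here $\R_0^+=[0,\infty)$, and $C^1_0$ indicates compact support. In this notation, \cite[Definition 2.2]{Z} takes the following form.

\begin{Definition}[Generalised supersolution]\label{def}
A measurable pair $(u,v):\R_0^+\times\Ob\to\R^+\times\R^+$ is a \underline{generalised supersolution} to \eqref{KS} if:
\begin{enumerate}[(i)]
\item $u\in L^\infty(\R^+;L^1(\Omega))$, $v\in L^1_{loc}(\R_0^+;W^{1,1}(\Omega))$, and $v^{-1}\in L^\infty_{loc}(\R^+\times\Ob)$;
\item $w\in L^2(0,T;H^1(\Omega))\cap L^\infty(0,T;L^2(\Omega))$, $V\in L^2(\Omega_T)$, and $Fu/v\in L^1(\Omega_T)$ for all $T>0$;
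\item for some $p\in(1,\frac n{n-1})$ and all $\psi\in C^1_0(\R_0^+)$, the fields $\int_0^\infty\psi J\,dt$ and $\int_0^\infty\psi\nabla v\,dt$ belong to $\mathcal{DM}^p(\Omega)$;
\item for all $\zeta\in\mathcal T$,
\begin{equation}\label{superF}
\iint\Big(-F\partial_t\zeta+J\cdot\nabla\zeta+\Big(Q(U,V)+b\frac{Fu}v-bF\Big)\zeta\Big)\le\int_\Omega F_0\,\zeta(0,\cdot);
\end{equation}
\item there is a nonnegative Radon measure $\mu$ on $\R_0^+\times\Ob$ such that, for all $\zeta\in\mathcal T$ and $0\le\psi\in C^1_0(\R_0^+)$,
\begin{gather}
\iint\big(-v\partial_t\zeta+\nabla v\cdot\nabla\zeta+(v-u)\zeta\big)=\int_\Omega v_0\,\zeta(0,\cdot)+\int\zeta\,d\mu,\label{superv}\\
\iint u\psi+\int\psi\,d\mu\le m\int_0^\infty\psi\,dt;\label{mass}
\end{gather}
\item the normal traces of the fields in (iii) vanish in $W^{-\frac1p,p}(\partial\Omega)$.
\end{enumerate}
\end{Definition}

\begin{Remark}[Boundary conditions]
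The space $\mathcal{DM}^p(\Omega)$ and the normal trace are those of \cite[Appendix A]{Z}. In particular, divergences are measures on the closed set $\Ob$. The details are in {\it Appendix \ref{App}}.
\end{Remark}

The main result is \cite[Theorem 2.6]{Z}, with a small addition concerning the mass.

\begin{Theorem}[Existence]\label{TheoEx}
Let $\chi>0$, let $a,b$ satisfy \eqref{ab}, and let $u_0,v_0$ satisfy \eqref{data}. Then \eqref{KS} has a generalised supersolution, for which \eqref{mass} holds with equality.
\end{Theorem}

For nonsingular sensitivities such an equality was obtained in \cite{Z2}. We also reprove the companion result \cite[Theorem 2.7]{Z}, using fewer of the defining properties.

\begin{Theorem}[Classical solutions]\label{TheoCl}
Let $u,v\in C^{1,2}(\R_0^+\times\Ob)$ be positive and satisfy (iv) and (v) of Definition \ref{def}. Then $(u,v)$ is a classical solution to \eqref{KS}.
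\end{Theorem}

\begin{Remark}[Notation]
Constants $C$ may depend on $\Omega,\chi,a,b$, the exponent $p$, the initial data and the time horizon $T$, but never on the approximation index $k$.
\end{Remark}

\section{Delayed regularisations for \texorpdfstring{\eqref{KS}}{(1.1)}}\label{SecReg}
Fix $p\in(1,\frac{n+2}{n+1})$. Then $p<\min\{2,\frac n{n-1}\}$, and $\gamma:=\frac12+\frac n2(1-\frac1p)$ satisfies $\gamma p<1$. We rely on three standard facts.
\begin{enumerate}
\item[(H)] {\it Heat semigroup.} The Neumann heat semigroup $S(t)$ is strongly continuous on $L^1(\Omega)$. For $t>0$ it has a smooth, strictly positive, symmetric kernel on $\Ob\times\Ob$ with integral one in each variable, and $\partial_\nu S(t)z=0$. Moreover \cite[Lemma 1.3(ii)]{W10},
\[
\|\nabla S(t)z\|_{L^p(\Omega)}\le C(1+t^{-\gamma})\|z\|_{L^1(\Omega)}.
\]
\item[(L)] {\it Linear equations} \cite[Theorem IV.5.3]{LSU}. Let $\theta\in(0,1)$, let $G,c,g$ be of class $C^{\theta/2,\theta}(\overline{\Omega_T})$, and let $z_0\in C^{2+\theta}(\Ob)$ with $\partial_\nu z_0=0$. Then
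\[
\partial_tz=\Delta z+G\cdot\nabla z+cz+g,\qquad\partial_\nu z=0,\qquad z(0,\cdot)=z_0
\]
has a unique solution in $C^{1+\theta/2,2+\theta}(\overline{\Omega_T})$. By comparison, $\min z>0$ if $g\ge0$ and $\min z_0>0$.
\item[(A)] {\it Aubin--Lions lemma} \cite[Corollary 4]{Simon}. A sequence which is bounded in $L^1(0,T;W^{1,1}(\Omega))$, and whose time derivatives are bounded in $L^1(0,T;(C^1(\Ob))^*)$, is precompact in $L^1(\Omega_T)$.
\end{enumerate}

\subsection{Smoothing of the initial data}
For $k\in\N$ put $u_{k0}:=S(\frac1k)u_0$ and $v_{k0}:=S(\frac1k)v_0$. These functions are smooth and positive in $\Ob$, satisfy the Neumann condition, and have the same masses as $u_0$ and $v_0$. The function $(u,v)\mapsto\exp(-a\ln u-b\ln v)$ is convex, so Jensen's inequality gives
\begin{equation}\label{jensen}
u_{k0}^{-a}v_{k0}^{-b}\le S(\tfrac1k)F_0.
\end{equation}

\subsection{Solvability and basic properties}
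We consider
\begin{subequations}\label{KSk}
\begin{align}
&\partial_tu_k=\nabla\cdot\Big(\nabla u_k-\chi\frac{u_k}{v_k}\nabla v_k\Big),\label{uk}\\
&\partial_tv_k=\Delta v_k-v_k+f_k,\qquad f_k(t,\cdot):=u_k\big(\max\{t-\tfrac1k,0\},\cdot\big),\label{vk}\\
&\partial_\nu u_k=\partial_\nu v_k=0,\qquad u_k(0,\cdot)=u_{k0},\quad v_k(0,\cdot)=v_{k0}.
\end{align}
\end{subequations}
Suppose that $u_k$ is known, positive and of class $C^{\theta/2,\theta}$ up to a time $T\ge0$. For $T=0$ this is so. Then $f_k$ has the same properties up to time $T+\frac1k$. By (L), equation \eqref{vk} has a positive solution $v_k$ on $[0,T+\frac1k]$. A second application of (L), with $G=-\chi\nabla\ln v_k$, $c=-\chi\Delta\ln v_k$ and $g=0$, gives a positive solution $u_k$ of \eqref{uk} on that interval. By uniqueness these functions extend the previous ones. Induction thus yields a global positive classical solution to \eqref{KSk}.

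Integration of \eqref{uk} shows that
\begin{equation}\label{massk}
\int_\Omega u_k(t,\cdot)=\int_\Omega f_k(t,\cdot)=m\qquad\text{for all }t\ge0.
\end{equation}
From (H) and the formula $v_k(t)=e^{-t}S(t)v_{k0}+\int_0^te^{-s}S(s)f_k(t-s)\,ds$ we then read off
\begin{equation}\label{estv}
v_k(t)\ge e^{-t}S(t+\tfrac1k)v_0,\qquad\|v_k(t)\|_{L^1(\Omega)}\le C,\qquad\|\nabla v_k(t)\|_{L^p(\Omega)}\le C(1+t^{-\gamma}).
\end{equation}
Since $\gamma p<1$, the sequence $\nabla v_k$ is bounded in $L^p(\Omega_T)$.

\subsection{An identity for the coupled quantity}
\begin{Lemma}[Chain rule]\label{chain}
For positive $C^1$ functions $u,v$ put $\alpha:=aF/u$, $\beta:=bF/v$ and $K:=\nabla u-\chi\frac uv\nabla v$. Then
\[
\partial_tF=-\alpha\partial_tu-\beta\partial_tv,\qquad J=-\alpha K-\beta\nabla v,\qquad Q(U,V)=-\nabla\alpha\cdot K-\nabla\beta\cdot\nabla v.
\]
Under condition \eqref{ab}, the form $Q$ is positive definite.
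\end{Lemma}
\begin{proof}
The first two formulas follow from $dF=-\alpha\,du-\beta\,dv$. Let $X:=\frac wu\nabla u=-\frac1a(2U+bV)$. Then $\nabla\alpha=\frac\alpha w(2U-X)$, $\nabla\beta=\frac\beta w(2U-V)$ and $K=\frac uw(X-\chi V)$. Hence
\begin{align*}
-\nabla\alpha\cdot K-\nabla\beta\cdot\nabla v&=a(X-2U)\cdot(X-\chi V)+b(V-2U)\cdot V\\
&=\tfrac1a\big(2(a+1)U+bV\big)\cdot\big(2U+(b+\chi a)V\big)+b(V-2U)\cdot V=Q(U,V).
\end{align*}
The symmetric $2\times2$ coefficient matrix of \eqref{Q} has positive diagonal entries and determinant
\[
\tfrac1a\big((2b+a+1)^2-(a+1)^2(1+\chi^2a)\big),
\]
which is positive by \eqref{ab}.
\end{proof}

Let $F_k,w_k,U_k,V_k,J_k$ be the quantities \eqref{not} for $(u_k,v_k)$. For positive $C^{1,2}$ functions the lemma gives
\[
\partial_tF-\nabla\cdot J+Q(U,V)=-\alpha(\partial_tu-\nabla\cdot K)-\beta(\partial_tv-\Delta v).
\]
Inserting \eqref{KSk}, we obtain
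\begin{equation}\label{key}
\partial_tF_k-\nabla\cdot J_k+D_k=bF_k,\qquad J_k\cdot\nu=0,\qquad\text{where }D_k:=Q(U_k,V_k)+b\frac{F_kf_k}{v_k}\ge0.
\end{equation}
The delay is visible only in the last term of $D_k$, and it does not affect the sign of that term.

\subsection{The uniform estimate}
By \eqref{key}, $\frac d{dt}\int_\Omega F_k+\int_\Omega D_k=b\int_\Omega F_k$. Gronwall's lemma and \eqref{jensen} yield
\begin{equation}\label{est}
\int_\Omega F_k(t,\cdot)+\int_0^t\!\!\int_\Omega D_k\le e^{bt}\int_\Omega F_0\qquad\text{for all }t\ge0.
\end{equation}
As $Q$ is positive definite, $w_k$, $U_k$ and $V_k$ are bounded in $L^2(\Omega_T)$. The products $\nabla F_k=2w_kU_k$ and $J_k=w_k(2U_k+\chi aV_k)$ are therefore bounded in $L^1(\Omega_T)$.

\section{Removing the delay: proof of {\it Theorem \ref{TheoEx}}}\label{SecEx}
Below $T>0$ is arbitrary, and $k\to\infty$ along a sequence which we thin out as needed, diagonally in $T$.

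\medskip\noindent{\bf Step 1} (The functions).
By \eqref{vk} and \eqref{key}, both $\partial_tv_k$ and $\partial_tF_k$ have the form $\nabla\cdot G_k+g_k$ with $G_k\cdot\nu=0$ and with $G_k,g_k$ bounded in $L^1(\Omega_T)$. So (A) applies to both sequences:
\[
v_k\to v,\qquad F_k\to F\qquad\text{in }L^1(\Omega_T)\text{ and a.e.}
\]
By \eqref{estv}, $\nabla v_k\rightharpoonup\nabla v$ in $L^p(\Omega_T)$ and $v\ge e^{-t}S(t)v_0$. This lower bound is continuous and positive in $\R^+\times\Ob$. It follows that
\[
u_k=(F_kv_k^b)^{-1/a}\to u:=(Fv^b)^{-1/a}\in(0,\infty]\qquad\text{a.e.}
\]
Fatou's lemma and \eqref{massk} give $\int_\Omega u(t,\cdot)\le m$ for a.e.\ $t$. After a change on a null set, $u$ and $v$ are positive and finite, $F=u^{-a}v^{-b}$, and (i) holds.

\medskip\noindent{\bf Step 2} (The source).
Let $z$ stand for $v$ or $F$, and let $0<\tau<T$. Translations are continuous in $L^1$, so for $k>1/\tau$
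\[
\|z_k(\cdot-\tfrac1k)-z\|_{L^1((\tau,T)\times\Omega)}\le\|z_k-z\|_{L^1(\Omega_T)}+\|z(\cdot-\tfrac1k)-z\|_{L^1((\tau,T)\times\Omega)}\to0.
\]
We may thus assume that the time shifts of $v_k$ and $F_k$ also converge a.e.\ to $v$ and $F$. Consequently,
\begin{equation}\label{convf}
f_k\to u\qquad\text{a.e. in }\R^+\times\Omega.
\end{equation}
By \eqref{massk}, we may further assume that there is a Radon measure $M$ on $\R_0^+\times\Ob$ with $\iint f_k\zeta\to\int\zeta\,dM$ for all continuous $\zeta$ of compact support. Then
\[
\mu:=M-u\,dx\,dt
\]
is nonnegative by \eqref{convf} and Fatou's lemma. The choice $\zeta=\psi(t)$ gives \eqref{mass} with equality. Testing the linear equation \eqref{vk} with $\zeta\in\mathcal T$ and letting $k\to\infty$ gives \eqref{superv}. This proves (v).

\medskip\noindent{\bf Step 3} (The inequality).
Since $|w_k-w|^2\le|F_k-F|$, we have $w_k\to w$ in $L^2(\Omega_T)$. Hence the bounded sequence $U_k=\nabla w_k$ converges weakly in $L^2(\Omega_T)$ to $U=\nabla w$. By Egorov's theorem there are sets $E\subset\Omega_T$, with complements of arbitrarily small measure, on which $w/v$ is bounded and $w_k/v_k\to w/v$ uniformly. On each of them $V_k=\frac{w_k}{v_k}\nabla v_k\rightharpoonup V$ in $L^p(E)$. This identifies the weak limit of the bounded sequence $V_k$ in $L^2(\Omega_T)$. Altogether,
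\[
(U_k,V_k)\rightharpoonup(U,V)\quad\text{in }L^2(\Omega_T),\qquad J_k=w_k(2U_k+\chi aV_k)\rightharpoonup J\quad\text{in }L^1(\Omega_T).
\]
The remaining assertions of (ii), namely $F\in L^\infty(0,T;L^1(\Omega))$ and $Fu/v\in L^1(\Omega_T)$, follow from \eqref{est}, \eqref{convf} and Fatou's lemma.

Now test \eqref{key} with $\zeta\in\mathcal T$ and use \eqref{jensen}:
\[
\iint\big(-F_k\partial_t\zeta+J_k\cdot\nabla\zeta-bF_k\zeta\big)+\iint Q(U_k,V_k)\zeta+b\iint\frac{F_kf_k}{v_k}\zeta\le\int_\Omega\big(S(\tfrac1k)F_0\big)\zeta(0,\cdot).
\]
The first integral and the right-hand side converge. The second integral is a nonnegative continuous quadratic form on $L^2$, and so it is weakly lower semicontinuous. To the third we apply \eqref{convf} and Fatou's lemma. The result is \eqref{superF}, which proves (iv).

\medskip\noindent{\bf Step 4} (The boundary conditions).
Since $p<\frac n{n-1}$, the space $H^1(\Omega)$ embeds into $L^{2p/(2-p)}(\Omega)$. By H\"older's inequality,
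\[
\|J\|_{L^p(\Omega)}\le C\|w\|_{H^1(\Omega)}\|2U+\chi aV\|_{L^2(\Omega)}\in L^1(0,T).
\]
Let $0\le\psi\in C^1_0(\R_0^+)$, and let $G$ be either $-\int_0^\infty\psi J\,dt$ or $\int_0^\infty\psi\nabla v\,dt$. Then $G\in(L^p(\Omega))^n$. By \eqref{superF} in the first case, and by \eqref{superv} and $\mu\ge0$ in the second, there is $h\in L^1(\Omega)$ such that
\begin{equation}\label{onesided}
\int_\Omega G\cdot\nabla\varphi\ge\int_\Omega h\varphi\qquad\text{for all }0\le\varphi\in C^1(\Ob).
\end{equation}
{\it Lemma \ref{trace}} shows that $G$ belongs to $\mathcal{DM}^p(\Omega)$ and has zero normal trace. Every $\psi\in C_0^1(\R_0^+)$ is a difference of two nonnegative ones, so (iii) and (vi) follow. This completes the proof of {\it Theorem \ref{TheoEx}}.\qed

\section{Smooth supersolutions: proof of {\it Theorem \ref{TheoCl}}}\label{SecCl}
We use the Gronwall argument of \cite[Section 5]{Z}, but keep it in variational form, so that it also covers the part of $\mu$ on the boundary.

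Relations \eqref{superF} and \eqref{superv} extend to all $0\le\zeta\in C^1_0(\R_0^+\times\Ob)$. Indeed, the Bernstein polynomials of $\zeta$ in $t$ on a large interval $[0,T]$, multiplied by a fixed cut-off in $t$, are sums of elements of $\mathcal T$ and converge to $\zeta$ in $C^1$. With $\alpha,\beta,K$ as in {\it Lemma \ref{chain}}, set
\[
A(\zeta):=\iint\big(\zeta\partial_tu+K\cdot\nabla\zeta\big),\qquad B(\zeta):=\iint\big((\partial_tv+v-u)\zeta+\nabla v\cdot\nabla\zeta\big).
\]
By that lemma and an integration by parts in time, the two relations become
\begin{equation}\label{AB}
\begin{aligned}
A(\alpha\zeta)+B(\beta\zeta)&\ge\int_\Omega\big(F(0,\cdot)-F_0\big)\zeta(0,\cdot),\\
B(\zeta)-\int\zeta\,d\mu&=\int_\Omega\big(v_0-v(0,\cdot)\big)\zeta(0,\cdot).
\end{aligned}
\end{equation}
In terms of the lost mass $\ell(t):=m-\int_\Omega u(t,\cdot)$, inequality \eqref{mass} reads $\int\psi\,d\mu\le\int_0^\infty\psi\ell\,dt$. In particular, $0\le\ell\le m$.

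Take $\zeta=\psi(t/\varepsilon)\varphi(x)$ with $\psi(0)=1$, and let $\varepsilon\to0$. The left-hand sides in \eqref{AB} tend to zero. Hence $v(0,\cdot)=v_0$ and $F(0,\cdot)\le F_0$, so that $u(0,\cdot)\ge u_0$. As $\ell(0)\ge0$, this forces $u(0,\cdot)=u_0$ and $\ell(0)=0$. The right-hand sides in \eqref{AB} therefore vanish, and for all $\zeta\ge0$
\begin{equation}\label{AB2}
B(\zeta)=\int\zeta\,d\mu,\qquad A(\zeta)\ge-B\Big(\frac\beta\alpha\zeta\Big)=-\frac ba\int\frac uv\zeta\,d\mu.
\end{equation}
The quotient $u/v$ is continuous. For $\zeta=\psi(t)\ge0$ supported in $[0,T]$ we thus get
\[
\int_0^\infty\psi\ell'\,dt=-A(\psi)\le C\int\psi\,d\mu\le C\int_0^\infty\psi\ell\,dt.
\]
So $\ell'\le C\ell$ on $[0,T]$, whence $\ell\equiv0$ and $\mu=0$. Now \eqref{AB2} gives $B=0$ and $A(\zeta)\ge0$ for $\zeta\ge0$, while $A(\psi)=0$. For $\zeta$ of arbitrary sign choose $\psi\ge|\zeta|$. Then $\pm A(\zeta)=A(\psi\pm\zeta)\ge0$, and so $A=0$. For $C^{1,2}$ functions, $A=B=0$ is equivalent to \eqref{Equ}--\eqref{bc}.\qed

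\appendix
\section{Normal traces from a one-sided inequality}\label{App}
Let $1<p<\frac n{n-1}$ and $p':=\frac p{p-1}$, so that $W^{1,p'}(\Omega)\subset C(\Ob)$. Let $\mathcal M(\Ob)$ be the space of Radon measures on $\Ob$. In \cite[Appendix A]{Z}, which builds on \cite{CF}, the space $\mathcal{DM}^p(\Omega)$ consists of the fields $G\in(L^p(\Omega))^n$ with $\nabla\cdot G\in\mathcal M(\Ob)$. The normal trace $G\cdot\nu\in W^{-\frac1p,p}(\partial\Omega)$ is given by
\begin{equation}\label{GG}
\langle G\cdot\nu,\varphi|_{\partial\Omega}\rangle=\int_\Omega G\cdot\nabla\varphi+\int_{\Ob}\varphi\,d(\nabla\cdot G),\qquad\varphi\in W^{1,p'}(\Omega).
\end{equation}

\begin{Lemma}\label{trace}
If $G\in(L^p(\Omega))^n$ and $h\in L^1(\Omega)$ satisfy \eqref{onesided}, then there is a unique $\sigma\in\mathcal M(\Ob)$ with
\begin{equation}\label{sigma}
\int_\Omega G\cdot\nabla\varphi+\int_{\Ob}\varphi\,d\sigma=0\qquad\text{for all }\varphi\in W^{1,p'}(\Omega).
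\end{equation}
In other words, $G\in\mathcal{DM}^p(\Omega)$ with $\nabla\cdot G=\sigma$ and $G\cdot\nu=0$.
\end{Lemma}
\begin{proof}
For $\varphi\in C^1(\Ob)$, insert $\|\varphi\|_\infty\pm\varphi$ into \eqref{onesided}. This gives $|\int_\Omega G\cdot\nabla\varphi|\le2\|h\|_{L^1(\Omega)}\|\varphi\|_\infty$. The Riesz representation theorem provides a unique $\sigma$ such that \eqref{sigma} holds on $C^1(\Ob)$, and this space is dense in $W^{1,p'}(\Omega)$.
\end{proof}

\begin{Remark}[The divergence on $\partial\Omega$]
The distributional divergence fixes a measure only inside $\Omega$, whereas \eqref{GG} involves a measure on $\Ob$. In \cite[Section 4]{Z}, the divergences of the fields in (iii) are obtained as weak-$*$ limits in $\mathcal M(\Ob)$ of the divergences of approximating fields with zero normal component. Any such limit satisfies \eqref{sigma}, and so it equals $\sigma$. Conditions (iii) and (vi) are thus established here in exactly the same sense as there. Neither argument shows that $\sigma$ or $\mu$ vanishes on the boundary. By {\it Theorem \ref{TheoCl}}, this is not needed for consistency with classical solutions.
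\end{Remark}

\end{document}
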